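\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\bar{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}

\title{Markovian superquadratic BSDEs driven by a degenerate diffusion, and H\"ormander's theorem for the associated PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{DHB,MR}, Markovian superquadratic BSDEs with an irregular terminal condition are solved when the noise is additive and commutes with the drift. We remove both restrictions. A minimal solution exists for every diffusion with smooth Lipschitz coefficients, however degenerate, if the terminal condition is bounded and H\"older continuous. Unbounded semi-continuous terminal conditions are allowed if the coefficients are analytic or satisfy H\"ormander's condition. We also prove that H\"ormander's theorem holds for continuous viscosity solutions of the associated superquadratic PDE.
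\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) were solved for Lipschitz generators by Pardoux and Peng \cite{PP90}, and for generators of quadratic growth in $z$ by Kobylanski \cite{Kob}. Beyond quadratic growth the general theory breaks down. Delbaen, Hu and Bao \cite{DHB} showed that a bounded terminal condition may then admit no bounded solution, and that bounded solutions are not unique. For convex generators, what remains in general is a minimal supersolution \cite{DHK}.

More can be said about the Markovian system
\begin{align}
X_t&=x_0+\int_0^t b(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s,\label{sde}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)ds-\int_t^T Z_sdW_s,\label{bsde}
\end{align}
where $f$ grows like $|z|^{l+1}$ with $l>1$. When $g$ is Lipschitz or locally Lipschitz, $Z$ can be controlled by the derivative of $g$: see \cite{Ri}, and \cite{CS,CN,GLRS} for path-dependent versions. When $g$ is irregular, one needs a bound on $Z$ that does not involve this derivative. The bound $|Z_t|\le C(T-t)^{-1/2}$ is proved in \cite{DHB} for bounded $g$. Masiero and Richou \cite{MR} obtained the rate $(T-t)^{-1/(l+1)}$, and deduced existence for semi-continuous $g$ of growth $|x|^p$ with $p<1/l$. In both papers $\sigma$ is independent of $x$ and is tied to $b$ by a commutation condition, which already excludes the process $(W_t,\int_0^tW_sds)$. This leaves two basic questions.
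\begin{itemize}
\item Does the existence theory hold for a general degenerate diffusion?
\item Does the smoothing effect of a hypoelliptic diffusion survive a superquadratic generator?
\end{itemize}

We answer the first question in Theorem \ref{main}. If $g$ is bounded and H\"older continuous, with any exponent, no geometric assumption on the diffusion is needed. If the Lie algebra of the diffusion is locally finitely generated, then $g$ need only be upper semi-continuous, it may have growth $o(|x|^{1+1/l})$ when $\sigma$ is bounded, and locally $|Z_t|\le C(T-t)^{-N}$. This second case covers all analytic coefficients and all H\"ormander diffusions. For continuous $g$, our solution is the minimal one.

The answer to the second question is positive (Theorem \ref{horm}). Under H\"ormander's condition, with a drift and of any step, continuous viscosity solutions of the associated PDE are locally Lipschitz, and they are $C^\infty$ when $f$ is.

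Two examples show the limits of these statements. For a smooth diffusion and a semi-continuous $g$, the natural candidate for $Y$ can jump. Under H\"ormander's condition the rates of \cite{DHB,MR} are false, and the best exponent $N$ can be arbitrarily large.

For comparison, the linear gradient bounds of Kusuoka and Stroock \cite{KS,Ku} were extended by Crisan and Delarue \cite{CD} to generators of at most quadratic growth. Superquadratic equations on homogeneous groups are solved in \cite{MMM} for regular data. Interior gradient bounds for superquadratic equations are known when the operator is uniformly elliptic or the Hamiltonian is coercive in the full gradient: see e.g. \cite{LL,AT,CG}. Neither property holds here, and Bernstein's method loses the term which closes the estimate.

We recover such a term by subtracting from the derivatives of the solution a corrector built from the linear semigroup. This device is related to the perturbed test functions of \cite{Ev89}, and is a maximum principle counterpart of the adjoint method \cite{Ev10,CG}. As in \cite{MR}, the large linearized drift is controlled by $\langle\nabla_zf,z\rangle-f$. To treat an arbitrary diffusion, we weight the estimate by a volume polynomial of the type introduced in \cite{NSW}, and use its log-convexity to average over many scales.

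Section 2 constructs the candidate for $Y$, and section 3 contains the estimates on $Z$. The two theorems are proved in section 4, and the examples are given in section 5.

\paragraph{Notations}
$W$ is a $d$-dimensional Brownian motion with its augmented filtration, and $X$ takes values in $\R^n$. $\mathcal S^2$ and $\mathcal M^2$ are the usual spaces of adapted processes with $\E\sup_t|Y_t|^2<\infty$ and $\E\int_0^T|Z_t|^2dt<\infty$. For a solution of (\ref{bsde}), $Y$ is continuous and the generator is a.s. integrable in time. We set $q=l+1$ and $q'=1+1/l$. Smooth means $C^\infty$, $B_R$ is the centered ball of radius $R$ in $\R^n$, and $C$ is a constant that may change from line to line.

On $\R^{1+n}$, with variable $\xi=(t,x)$, the columns of $\sigma$ define vector fields $V_1,\dots,V_d$. We write $Vv=(V_1v,\dots,V_dv)$, and define the vector field $V_0$ by
$$L:=\partial_t+b\cdot\nabla_x+\tfrac12\tr(\sigma\sigma^\top\nabla_x^2)=V_0+\tfrac12\sum_{i=1}^dV_i^2 .$$
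For a word $I$ in the letters $0,\dots,d$, of length $|I|\ge1$, the bracket $V_I$ is defined by $V_{(j)}=V_j$ and $V_{(j,I)}=[V_j,V_I]$. \emph{H\"ormander's condition} means that the $V_I$ span $\R^{1+n}$ at each point. The PDE associated with (\ref{bsde}) is
\begin{equation}\label{pde}
Lu+f(\xi,u,Vu)=0 .
\end{equation}
We often omit the variable $\xi$ in $f$.

\section{Construction of $Y$ and first estimates}

\paragraph{Assumption (F.1).} $b$ and $\sigma$ are smooth on $\R^{1+n}$, and $b(\cdot,0)$, $\sigma(\cdot,0)$, $\nabla_xb$, $\nabla_x\sigma$ are bounded.

\medskip
We set $\Phi(x)=(1+|x|^2)^{q'/2}$ if $\sigma$ is bounded, and $\Phi(x)=\log(e+|x|^2)$ otherwise. In both cases
\begin{equation}\label{lyap}
|L\Phi|+|V\Phi|^q\le C\Phi .
\end{equation}
A function $\omega$ is said to be $o(\Phi)$ if it is locally bounded and $\omega/\Phi\to0$ at infinity.

\paragraph{Assumption (B.1).} $f:\R^{1+n}\times\R\times\R^d\to\R$ is $C^1$. Set $\cE:=\langle\nabla_zf,z\rangle-f$. There are constants $l>1$, $C_f$ and a continuous function $h\ge1$ on $\R^n$, with $h=o(\Phi)$, such that at every point $(t,x,y,z)$:
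\begin{itemize}
\item[(a)] $|\partial_yf|\le C_f$ and $f\ge-C_f(h(x)+|y|+|z|)$;
\item[(b)] $f+\langle\nabla_zf,z'-z\rangle\le C_f(h(x)+|y|+|z'|^q)$ for all $z'\in\R^d$;
\item[(c)] $|\nabla_\xi f|\le C_f(h(x)+|y|+\cE^+)$.
\end{itemize}

\paragraph{Assumption (TC.1).} $g$ is bounded and $\gamma$-H\"older continuous for some $\gamma\in(0,1]$.

\paragraph{Assumption (TC.2).} $g$ is upper semi-continuous and $g=o(\Phi)$.

\begin{rem}
Condition (b) holds if $f$ is convex in $z$ and $f\le C(h+|y|+|z|^q)$. By Young's inequality it also holds if $|\nabla_zf|\le C(1+|z|^l)$ and $\cE\ge c|z|^q-C$ with $c>0$, which is the nonconvex setting of \cite{MR}. That paper is stated for lower semi-continuous $g$, but the sup-convolutions it uses converge to $g$ when $g$ is upper semi-continuous. This is why we assume the latter.
\end{rem}

Let $z_s=(1-s)z+sz'$. The derivative of $f(y,z_s)/(1-s)$ is $(f+\langle\nabla_zf,z'-z_s\rangle)/(1-s)^2$. Hence (b) gives a substitute for convexity:
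\begin{equation}\label{conv}
f(y,(1-s)z+sz')\le(1-s)f(y,z)+sC_f(h+|y|+|z'|^q),\qquad 0\le s<1 .
\end{equation}

By a \emph{mollification} $\tilde f$ of $f$ we mean its convolution, in all variables, with a smooth probability density supported in a ball of radius at most $1/2$. All mollifications satisfy (B.1) with a common constant, and with $\tilde h(x)=\max_{|x'-x|\le1}h(x')$ in place of $h$. Indeed, (a) and (b) follow by averaging. For (c), note that (b) gives $\cE^++|\nabla_zf|\le2\cE+C(h+|y|)$ and $|\nabla_zf|\le\cE+C(h+|y|)$. So $\langle\nabla_z\tilde f,z\rangle-\tilde f$ is at least half the mollification of $\cE$, up to $C(\tilde h+|y|)$, and it controls the mollification of $\cE^+$.

Suppose now that $f$ is smooth, and let $v$ be a smooth solution of (\ref{pde}) on a set where $|v|\le M$ and $h\le M$. We set $C_0=1+2MC_f$ and
$$\alpha=\nabla_zf(v,Vv),\qquad \bE=\cE(v,Vv)+C_0,\qquad \Lambda=L+\sum_i\alpha_iV_i .$$
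The equation and (B.1) give
\begin{equation}\label{energy}
\Lambda v=\bE-C_0,\qquad \bE\ge1,\qquad |\nabla_\xi f|\le C\bE,\qquad \mu|\alpha|\le\bE+C_f\mu^q\quad\forall\mu\ge0 .
\end{equation}

We first solve localized problems with smooth data. Given a ball $B\subset\R^n$ and $\zeta\in C_c^\infty(B;[0,1])$, let $L_\zeta$ and $V_\zeta$ be the operators associated with the coefficients $\zeta^2b$ and $\zeta\sigma$. Near $\partial B$ we have $L_\zeta=\partial_t$ and $V_\zeta=0$, so the maximum principle on $\bar B$ needs no lateral condition.

\begin{prop}\label{smooth}
Assume (F.1) and (B.1). Let $t_1<t_2$, and let $\phi(t,x)$ and $\kappa(x)\ge0$ be smooth. For every mollification $\tilde f$, the problem
\begin{equation}\label{pen}
L_\zeta v+\tilde f(v,V_\zeta v)+\kappa(\phi-v)=0,\qquad v(t_2,\cdot)=\phi(t_2,\cdot),
\end{equation}
has a smooth solution on $[t_1,t_2]\times\bar B$. Moreover $v$ and $\nabla_xv$ are bounded independently of $\tilde f$, so that $(\tilde f-f)(v,V_\zeta v)$ tends uniformly to $0$ with the radius of the mollification.

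If $\kappa=0$ and $h$ is bounded, then $|v|\le C$ and $|\nabla_xv|\le C(1+\|\nabla_x\phi\|_\infty)$. Here $C$ depends only on $f$, $t_2-t_1$, $\|\phi\|_\infty$ and the Lipschitz constants in $x$ of $\zeta^2b$ and $\zeta\sigma$.
\end{prop}

\paragraph*{Proof of the proposition}
Cut off all the data so that they have compact support, without changing them for $t\in[t_1,t_2]$, $x\in\bar B$ and $|y|+|z|\le R$. The truncated problem has a classical solution $v$, given by a Lipschitz BSDE \cite{PP92}. It is smooth. Indeed, that BSDE can be differentiated in $x$ to any order $k\ge3$: each source term contains at most one factor $\nabla^{k-1}Z$, and the lower derivatives of $Z$ are controlled pointwise by the previous steps. Time derivatives then come from the equation.

Let $[t_*,t_2]\subset[t_1,t_2]$ be the largest interval on which $|v|+|V_\zeta v|\le R$ in $\bar B$. There $v$ solves (\ref{pen}). It suffices to prove the bounds on this interval independently of $R$, since then $t_*=t_1$ for $R$ large. The maximum principle gives $|v|\le M$.

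We now drop $\zeta$ from the notation, and call $f$ the whole generator in (\ref{pen}). It satisfies the inequalities of (B.1) on $[t_1,t_2]\times\bar B$. For $p=\nabla_xv$ we have
$$-\Lambda p_k=\partial_kb\cdot p+\sum_i\partial_k\sigma_i\cdot(V_ip+\alpha_ip)+p_k\partial_yf+\partial_{x_k}f .$$
Let $K$ be the maximum of $|p|$ on a time interval $[t',t'']\subset[t_*,t_2]$. Then
$$\Lambda|p|^2=2p\cdot\Lambda p+|Vp|^2\ge-CK^2(1+|\alpha|)-CK\bE .$$
By (\ref{energy}), there are constants $A$ and $K_0$ such that $\Theta=|p|^2+K^2v/(8M)+AK^2t$ satisfies $\Lambda\Theta>0$ whenever $K\ge K_0$. In that case $\Theta$ is maximal at time $t''$, and
$$K^2\le\|p(t'',\cdot)\|_\infty^2+K^2/4+AK^2(t''-t').$$
Thus $K\le\max(K_0,\sqrt2\|p(t'',\cdot)\|_\infty)$ if $t''-t'\le1/(4A)$. We conclude by iteration. \cqfd

Next we need barriers. Let $\omega\ge h$ be $o(\Phi)$. For $\mu>0$ and $0<\delta\le\delta_0:=e^{-\mu(T+1)}$, choose $c_\delta\ge0$ with $\omega+1\le\delta\Phi+c_\delta$, and set $\Psi_\delta=e^{\mu(T-t)}(\delta\Phi+c_\delta)$. By (\ref{lyap}), we can fix $\mu$ so large that, for $t\in[-1,T]$,
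\begin{equation}\label{barrier}
L\Psi_\delta+(4C_f+2)(\Psi_\delta+|V\Psi_\delta|^q)<0,
\end{equation}
and that the same holds with $L_\zeta$, $V_\zeta$ for every $\zeta$. Write $\Psi=\Psi_{\delta_0}$. Let $0<s<1$, $|y'|\le\Psi$ and $D:=y-(1-s)y'-s\Psi\ge0$. Since $|y-y'|\le D+2s\Psi$, (\ref{conv}) and (\ref{barrier}) give, for all $z'$,
\begin{equation}\label{key}
f(y,(1-s)z'+sV\Psi)-(1-s)f(y',z')+sL\Psi+2s<C_fD .
\end{equation}
Finally, choose $R_s$ such that $2\omega\le s\delta_0\Phi$ for $|x|\ge R_s$.

\begin{prop}\label{comp}
Assume (F.1) and (B.1). Let $0<s<1$ and $R\ge R_s$. Let $v,v'$ be continuous on $(-1,T]\times\bar B_R$, one of them smooth, with $|v|,|v'|\le\omega$. Suppose that $v\le v'+s$ at time $T$ and that, in the viscosity sense,
$$Lv+f(v,Vv)\ge-s,\qquad Lv'+f(v',Vv')\le s\qquad\text{in }(-1,T)\times B_R .$$
Then $v\le v'+2s\Psi$.
\end{prop}

\paragraph*{Proof of the proposition}
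The function $D=v-(1-s)v'-s\Psi$ is nonpositive for $t=T$ and for $|x|=R$. If it were positive somewhere, $e^{C_ft}D-\eta/(t+1)$ would have a positive interior maximum for small $\eta>0$. At that point $VD=0$ and $LD\le-C_fD$, where the derivatives of the nonsmooth function are those of the corresponding test function. But the two inequations and (\ref{key}) give $LD>-C_fD$. Hence $D\le0$. \cqfd

\begin{prop}\label{visc}
Assume (F.1) and (B.1), and let $g=o(\Phi)$ be continuous. Equation (\ref{pde}) has a unique continuous viscosity solution $u$ on $(-1,T]\times\R^n$ with $u(T,\cdot)=g$ and $\sup_t|u(t,\cdot)|=o(\Phi)$. The map $g\mapsto u$ is nondecreasing, and Lipschitz for the uniform norm.

Moreover, $u$ is the locally uniform limit of smooth functions $v_j$ that solve (\ref{pde}) on $[-1,T]\times\bar B_j$, exactly for a mollification of $f$, and up to an error $1/j$ for $f$. They satisfy $|v_j|\le\bar\omega$, where $\bar\omega=o(\Phi)$ depends on $g$ only through a bound $\omega\ge h+|g|$.
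\end{prop}

\paragraph*{Proof of the proposition}
Fix $\zeta\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $\bar B_1$. Apply Proposition \ref{smooth} with the cutoff $\zeta(\cdot/j)$, with $\kappa=0$, with a smooth $\phi$ within $1/j$ of $g$, and with a sufficiently fine mollification. By (\ref{barrier}) and the maximum principle, $|v_j|\le\Psi_\delta$ for all $\delta$. So we can take $\bar\omega=\inf_\delta\Psi_\delta(-1,\cdot)$.

Proposition \ref{comp}, used with $\bar\omega$, shows that $(v_j)$ is locally uniformly Cauchy. Its limit is a viscosity solution by stability. The other claims follow by comparing $v_j$ with $u'\pm ce^{C_f(T-t)}$, where $c\ge0$ and $u'$ is another viscosity solution. \cqfd

Under (TC.2), take continuous functions $g_k=o(\Phi)$ decreasing to $g$, and \emph{define} $u$ as the decreasing limit of the corresponding solutions $u_k$. By Dini's theorem and Proposition \ref{comp}, the limit does not depend on the sequence. Our candidate is $Y_t=u(t,X_t)$.

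\section{Interior estimates on $Z$}

\paragraph{Assumption (F.2).} Near every point, there is an integer $m$ such that the brackets $V_I$ of length $m+1$ are linear combinations, with smooth coefficients, of those of length at most $m$.

\medskip
By induction, all longer brackets are then such combinations too. By a partition of unity, a single $m$ works near any compact set.

\begin{rem}
(F.2) is Hermann's finite generation condition \cite{He}. It holds in each of the following cases:
\begin{itemize}
\item H\"ormander's condition holds;
\item $b$ and $\sigma$ are real analytic, because the ring of analytic germs is Noetherian;
\item $\sigma$ is constant and its range is invariant under $\nabla_xb$. This is the commutation condition of \cite{MR}, and then $m=1$.
\end{itemize}
\end{rem}

We use the following linear lemma. It is deduced from the Kusuoka--Stroock bounds in the appendix.

\begin{lem}\label{corr}
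Let $V_0,\dots,V_d$ be any smooth vector fields on a Euclidean space, and let $L=V_0+\frac12\sum_{i\ge1}V_i^2$. Assume that (F.2) holds on the closure of an open ball $\mathcal B$, and let $m\ge1$. There are $C$ and $k\ge1$ with the following property. If $\tau\in(0,1]$ and
$$\phi=\psi_\emptyset+\sum_{1\le|I|\le m}V_I\psi_I,\qquad \psi_\emptyset,\psi_I\in C_c^\infty(\mathcal B),$$
then there is a smooth function $w$ on $\mathcal B$ such that
$$|w|\le C\tau\|\phi\|_\infty,\qquad |Vw|\le C\sqrt\tau\|\phi\|_\infty,\qquad |Lw+\phi|\le C\tau^{-k}\max_{0\le|I|\le m}\|\psi_I\|_\infty .$$
\end{lem}

In the rest of this section (F.1) and (B.1) hold, $f$ is smooth, and we work inside a fixed ball $\mathcal B\subset\R^{1+n}$ on which $h\le M$. Constants depend on $f$ only through $l$, $C_f$ and $M$. In particular they are uniform over mollifications.

Let $\lambda\ge1$. A finite family of smooth vector fields $U_a$ is called \emph{$\lambda$-stable} if $|U_a|\le C$ and $[V_j,U_a]=\sum_bc_{jab}U_b$ for $0\le j\le d$, with
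$$|c_{iab}|\le C\lambda,\qquad |V_ic_{iab}|+|c_{0ab}|\le C\lambda^2\qquad(i\ge1).$$
Applying a vector field $U$ to (\ref{pde}), we find for a smooth solution $v$
$$\Lambda(Uv)=[V_0,U]v+\sum_i\Big(V_i[V_i,U]v-\tfrac12[V_i,[V_i,U]]v+\alpha_i[V_i,U]v\Big)-\partial_yf\,Uv-U\cdot\nabla_\xi f .$$
For a $\lambda$-stable family, the vector $p=(U_av)_a$ therefore satisfies
\begin{equation}\label{diff}
|\Lambda p|\le C\big(\lambda|Vp|+(\lambda^2+\lambda|\alpha|)|p|+\bE\big).
\end{equation}
The next lemma is the central step of the paper.

\begin{lem}\label{bern}
For every $\delta\in(0,1)$ there is a constant $C_\delta\ge1$, independent of $\lambda,A,K,R$ below, with the following property. On the closed ball of center $\xi_0$ and radius $1/\lambda$, let $v$ be a smooth solution of (\ref{pde}) with $|v|\le M$, let $(U_a)$ be $\lambda$-stable, and let $p=(U_av)_a$. Suppose that $A\ge C_\delta\lambda^q$ and that, for some smooth vector-valued function $w$,
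$$|p|\le K,\qquad A^2|w|+A|Vw|\le CK,\qquad |Lw+p|\le R .$$
Then $|p(\xi_0)|\le\delta K+R+C_\delta$.
\end{lem}

\paragraph*{Proof of Lemma \ref{bern}}
Set $G=p-Aw$ and $r=Lw+p$. Then $|G-p|\le CK/A$, $|G|\le C_1K$ and $|VG-Vp|\le CK$. We have
$$\Lambda G=A(G-r)+\Lambda p+A^2w-A\sum_i\alpha_iV_iw .$$
Now use $\Lambda|G|^2=2G\cdot\Lambda G+|VG|^2$ and (\ref{diff}). The term $CK\lambda|VG|$ is absorbed by $|VG|^2$, and we obtain
$$\Lambda|G|^2\ge A(|G|^2-R^2)-CK^2(\lambda^2+\lambda|\alpha|)-CK\bE .$$
Let $\eta=\delta^2/(16M)$ and
$$\Theta=|G|^2+\eta K^2v-(C_1^2+3M)K^2\lambda^2|\xi-\xi_0|^2 .$$
On the boundary of the ball, $\Theta\le-2MK^2<\Theta(\xi_0)$. So $\Theta$ is maximal at an interior point $\xi_1$, where $\Lambda\Theta\le0$. Since $\Lambda v=\bE-C_0$, we get at this point
$$A(|G|^2-R^2)\le K^2\big(C_2\lambda^2+C_2\lambda|\alpha|-\eta\bE\big)+C_2K\bE .$$
We may assume $K\ge2C_2/\eta$, as otherwise the conclusion is immediate. The last term is then at most $\eta K^2\bE/2$. By (\ref{energy}) with $\mu=2C_2\lambda/\eta$, we also have $C_2\lambda|\alpha|\le\eta\bE/2+C_\eta\lambda^q$. Since $q\ge2$, it follows that
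$$|G(\xi_1)|^2\le R^2+C'_\eta\lambda^qK^2/A\le R^2+\delta^2K^2/8$$
if $C_\delta$ is large. Finally, $\Theta(\xi_0)\le\Theta(\xi_1)$ gives $|G(\xi_0)|^2\le|G(\xi_1)|^2+2M\eta K^2\le R^2+\delta^2K^2/4$. We conclude because $|G-p|\le\delta K/2$ if $C_\delta$ is large. \cqfd

\begin{prop}\label{Zfg}
Assume that (F.2) holds on $\bar{\mathcal B}$. There are constants $N$ and $C_I$ such that every smooth solution of (\ref{pde}) in a ball $B(\xi,\rho)\subset\mathcal B$, with $\rho\le1$ and $|v|\le M$, satisfies
$$|V_Iv(\xi)|\le C_I\rho^{-N}\qquad\text{for all }I .$$
\end{prop}

\paragraph*{Proof of the proposition}
With $m$ given by (F.2), the family $(V_I)_{|I|\le m}$ is $\lambda$-stable for all $\lambda\ge1$, and it suffices to bound $p=(V_Iv)_{|I|\le m}$. Let $B(\xi_0,2/\lambda)\subset B(\xi,\rho/2)$. Let $\chi$ be a cutoff supported in $B(\xi_0,2/\lambda)$, equal to $1$ on $B(\xi_0,1/\lambda)$, with $|\nabla\chi|\le2\lambda$. Set $K=\lambda+\sup_{B(\xi_0,2/\lambda)}|p|$.

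Apply Lemma \ref{corr} to each $\phi=V_I(\chi v)$, with $\tau=A^{-2}$ and $A=C_\delta\lambda^q$. Since $\|\phi\|_\infty\le CK$, Lemma \ref{bern} applies with $R=CA^{2k}$. It gives
$$|p(\xi_0)|\le\delta\sup_{B(\xi_0,2/\lambda)}|p|+C'_\delta\lambda^N,\qquad N=2kq .$$
Let $\mathsf d$ be the distance to the boundary of $B(\xi,\rho/2)$, and let $S=\sup\mathsf d^N|p|$ over this ball. Taking $\lambda=4/\mathsf d(\xi_0)$, we find $S\le\delta2^NS+4^NC'_\delta$. The choice $\delta=2^{-N-1}$ ends the proof. \cqfd

Without (F.2) this estimate is false, as Proposition \ref{ex1} will show. However, if we add a viscosity $\eps$, it fails by less than any power of $\eps$. Set $L^\eps=L+\frac{\eps^2}2\Delta_x$.

\begin{prop}\label{Zall}
For all $\delta>0$ and $\rho>0$ there is a constant $C$ with the following property. Let $\eps\in(0,1]$, and let $v$ be a smooth solution of $L^\eps v+f(v,Vv)=0$ in $B(\xi,\rho)\subset\mathcal B$, with $|v|\le M$ and $|\nabla_xv|\le M/\eps$. Then
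$$|Vv(\xi)|\le C\eps^{-\delta}.$$
\end{prop}

\paragraph*{Proof of the proposition}
We may assume that $\eps$ is small. We regard the fields $\eps\partial_{x_k}$ as $n$ further noise directions, on which $f$ does not depend. Lemma \ref{bern} then applies to $L^\eps$ with constants independent of $\eps$. Fix integers $\beta>q$ and $J\ge1$, and set
$$m=\beta^{2J+1},\qquad s_j=\eps^{\beta^j/m}\quad(0\le j\le J+1),$$
so that $s_{j+1}=s_j^\beta$. Constants may depend on $\beta$ and $J$, but not on $\eps$.

\medskip\noindent\emph{Step 1: a stable family at each scale.}
Let $\|I\|$ be the length of $I$ with the zeros counted twice. For $I\ne(0)$, the field $V_I$ has no time component. For $0<s\le s_0$, let $U(s)$ be the matrix with $n$ rows whose columns are the fields
$$s^{\|I\|}V_I\quad(I\ne(0),\ \|I\|\le m),\qquad s\eps\partial_{x_k}\quad(1\le k\le n).$$
Let $\mathsf Y$ be one of these columns, or $s^2V_0$. We claim that the bracket of $\mathsf Y$ with any column is a combination of the columns, with coefficients bounded in $C^1(\mathcal B)$. This is clear if one of the two fields is $s\eps\partial_{x_k}$. Otherwise, by Jacobi's identity, the bracket is an integer combination of fields $s^{\|I\|}V_I$. Those with $\|I\|>m$ are combinations of the $s\eps\partial_{x_k}$ of the required kind, because $s^{\|I\|-1}\le s_0^m=\eps$. This proves the claim.

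In particular the columns of $U(s)$ form a $1/s$-stable family. Differentiating the entries of $U(s)$ along $\mathsf Y$, we can write the claim as
\begin{equation}\label{mat}
\mathsf YU(s)=(\nabla_x\mathsf Y)U(s)+U(s)\mathsf C,
\end{equation}
where $\nabla_x\mathsf Y$ is the Jacobian matrix of the spatial part of $\mathsf Y$, and $\mathsf C$ is bounded in $C^1(\mathcal B)$.

\medskip\noindent\emph{Step 2: comparison of two scales.}
Set $Q(s)=U(s)U(s)^\top$ and $D(s)=\det Q(s)$. For $s'\le s$, set
$$\Gamma=U(s')^\top Q(s')^{-1}U(s),\qquad \Pi(s)=U(s)^\top Q(s)^{-1}U(s).$$
The matrix $\Pi(s)$ is an orthogonal projection. Since $Q(s')\le Q(s)$, the eigenvalues of $Q(s')^{-1}Q(s)$ are at least $1$. Therefore
\begin{equation}\label{gam}
U(s)=U(s')\Gamma,\qquad |\Gamma|^2\le\tr\big(Q(s')^{-1}Q(s)\big)\le nD(s)/D(s') .
\end{equation}
A column $\mathsf Y$ of $U(s')$ is a column of $U(s)$ multiplied by a constant in $(0,1]$. So (\ref{mat}) holds at both scales, with matrices $\mathsf C'$ and $\mathsf C$. When we differentiate $\Gamma$, the terms containing $\nabla_x\mathsf Y$ cancel:
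\begin{equation}\label{dgam}
\mathsf Y\Gamma=\mathsf C'^\top\Gamma-\Pi(s')(\mathsf C'+\mathsf C'^\top)\Gamma+\Gamma\mathsf C,\qquad\text{so}\qquad|\mathsf Y\Gamma|\le C|\Gamma| .
\end{equation}
Also, (\ref{mat}) gives $\mathsf Y\log D(s)=2\tr\nabla_x\mathsf Y+2\tr(\Pi(s)\mathsf C)$. Together with (\ref{dgam}) for $s'=s$, this shows that, for every column $\mathsf Y$ of $U(s)$,
\begin{equation}\label{logD}
|\mathsf Y\log D(s)|+|\mathsf Y^2\log D(s)|+|s^2V_0\log D(s)|\le C .
\end{equation}

\medskip\noindent\emph{Step 3: the weight.}
Fix $j\in\{1,\dots,J\}$, and take $s=s_j$, $s'=s_{j+1}$. Denote by $U_a$ and $U'_b$ the columns of $U(s)$ and $U(s')$. Set
$$\varpi=\big(D(s_j)/D(s_{j-1})\big)^{\beta/2}\le1,\qquad\lambda=1/s_j .$$
By (\ref{logD}), the family $(\varpi U_a)$ is $\lambda$-stable. By the Cauchy--Binet formula, $D$ is at each point a polynomial in $s$ with nonnegative coefficients. Hence $\log D$ is a convex function of $\log s$. As $\log(s_j/s_{j+1})=\beta\log(s_{j-1}/s_j)$, we deduce
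$$D(s_j)/D(s_{j+1})\le\big(D(s_{j-1})/D(s_j)\big)^\beta=\varpi^{-2}.$$
With (\ref{gam}), (\ref{dgam}) and (\ref{logD}), this gives
\begin{equation}\label{coef}
|\varpi\Gamma|+|U'_b(\varpi\Gamma)|\le C .
\end{equation}

\medskip\noindent\emph{Step 4: the vector $p=(\varpi U_av)_a$ satisfies $|p(\xi)|\le C$.}
Suppose that $|p(\xi)|\ge1$. Starting from $\xi$, we move by at most $2/\lambda$ whenever this more than doubles $|p|$. Since $|p|\le C/\eps$, the procedure stops after $O(|\log\eps|)$ moves. For small $\eps$ it therefore ends at a point $\xi_0$ such that $B(\xi_0,2/\lambda)\subset B(\xi,\rho/2)$, and
$$|p(\xi_0)|\ge|p(\xi)|,\qquad |p|\le K:=2|p(\xi_0)|\quad\text{on }B(\xi_0,2/\lambda).$$
With $\chi$ as in the previous proof, the functions $\phi_a=\varpi U_a(\chi v)$ are bounded by $CK$. By (\ref{gam}),
$$\phi_a=\sum_bU'_b(\varpi\Gamma_{ba}\chi v)-\chi v\sum_bU'_b(\varpi\Gamma_{ba})=:\sum_bU'_b\psi_b+\psi_\emptyset ,$$
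and all the functions $\psi$ are bounded by $C$, thanks to (\ref{coef}).

We have $\eps=s_{j+1}^{m'}$ with $m'=\beta^{2J-j}$. On the space of variables $(\xi,s)$, consider the fields
$$s^2V_0,\qquad sV_1,\dots,sV_d,\qquad s^{m'+1}\partial_{x_1},\dots,s^{m'+1}\partial_{x_n}.$$
This system does not depend on $\eps$. It satisfies (F.2), because its brackets of length greater than $m'$ are smooth combinations of the last $n$ fields. It has no component along $\partial_s$. On the slice $s=s_{j+1}$, its operator is $s_{j+1}^2L^\eps$, and its brackets include all the $U'_b$.

Extend the functions $\psi$ off this slice with a cutoff in $s$, so narrow that the corresponding extension of $\phi_a$ is still bounded by $CK$. Apply Lemma \ref{corr} with $\tau=1$, restrict the result to the slice, and multiply it by $s_{j+1}^2$. We obtain a function $w$ as in Lemma \ref{bern}, for the operator $L^\eps$, with $R=C$ and $A=1/s_{j+1}=\lambda^\beta$. Since $\beta>q$, we have $A\ge C_{1/4}\lambda^q$ for small $\eps$. The lemma gives $K/2\le K/4+C$, which proves the claim.

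\medskip\noindent\emph{Step 5: averaging over scales.}
The fields $s_jV_i$ are among the $U_a$. So Step 4 shows that
$$|Vv(\xi)|\le Cs_j^{-1}\big(D(s_{j-1})/D(s_j)\big)^{\beta/2},\qquad j=1,\dots,J .$$
Take the geometric mean of these inequalities. The product telescopes, and $D(s_0)\le C$, $D(s_J)\ge(s_J\eps)^{2n}\ge\eps^{4n}$. Thus $|Vv(\xi)|\le C\eps^{-\beta^{-J}-2n\beta/J}$. It remains to choose $J$ large. \cqfd

\section{Existence and regularity results}

For $R>\max(|x_0|,1/T)$, let $\tau_R=\inf\{t:|X_t|\ge R\}\wedge(T-1/R)$.

\begin{thm}\label{main}
Assume (F.1), (B.1) and one of the following:
\begin{itemize}
\item[(i)] (TC.1) holds and $h$ is bounded;
\item[(ii)] (TC.2) and (F.2) hold.
\end{itemize}
Then (\ref{bsde}) has a solution $(Y,Z)\in\mathcal S^2\times\mathcal M^2$ with $Y_t=u(t,X_t)$ and $\E\int_0^T|f(t,X_t,Y_t,Z_t)|dt<\infty$. In case (i), $\E\int_0^{\tau_R}|Z_t|^pdt<\infty$ for all $R$ and all $p\in[2,\infty)$. In case (ii), for every $R$ there are $C$ and $N$ such that
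\begin{equation}\label{Zbound}
|Z_t|\le C(T-t)^{-N}\qquad dt\otimes d\P\text{-a.e. on }\{|X_t|\le R\}.
\end{equation}
If $g$ is continuous, every solution $(Y',Z')\in\mathcal S^2\times\mathcal M^2$ satisfies $Y'\ge Y$.
\end{thm}

\paragraph*{Proof of Theorem \ref{main}}
Set $Y_t=u(t,X_t)$. Since $|u|\le\bar\omega$, $\sup_t|Y_t|$ has moments of all orders. We first construct $Z$ such that
\begin{equation}\label{loc}
Y_t=Y_0-\int_0^tf(s,X_s,Y_s,Z_s)ds+\int_0^tZ_sdW_s,\qquad t\le\tau_R .
\end{equation}

\noindent\emph{Step 1: case (ii).}
By Proposition \ref{visc} and a diagonal choice, $u$ is the pointwise limit of smooth functions $v_j$ with the properties listed there. By Proposition \ref{Zfg}, $|Vv_j|\le C(T-t)^{-N}$ on $[0,T)\times\bar B_R$ for $j$ large. So $Y^j_t=v_j(t,X_t)$ and $Z^j_t=Vv_j(t,X_t)$ are uniformly bounded on $[0,\tau_R]$. It\^o's formula gives
$$\E\int_0^{\tau_R}|Z^j_t-Z^k_t|^2dt\le\E|Y^j_{\tau_R}-Y^k_{\tau_R}|^2+C\E\int_0^{\tau_R}|Y^j_t-Y^k_t|dt\longrightarrow0 .$$
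The limit $Z$ satisfies (\ref{Zbound}). The integrals in the equation for $Y^j$ converge uniformly on $[0,\tau_R]$ in probability, and (\ref{loc}) follows.

\medskip\noindent\emph{Step 2: case (i).}
Mollify $g$ into $g_j$ with $\|g_j-g\|_\infty\le C2^{-j\gamma/2}$ and $\|\nabla g_j\|_\infty\le C2^{j/2}$. Let $W'$ be an independent $n$-dimensional Brownian motion. Add the noise $\eps\,dW'$ to (\ref{sde}), and regard $\eps$ as an extra state variable, constant in time. The system in $(x,\eps)$ satisfies (F.1) and (B.1).

We apply Proposition \ref{smooth} to this system, with $\phi=g_j$, $\kappa=0$ and the cutoffs $\zeta(\cdot/i)$, $i\ge1$. The Lipschitz constants of the truncated coefficients are bounded in $i$, by linear growth. At $\eps=0$ the solutions converge, by Proposition \ref{comp}, to the solution of (\ref{pde}) with terminal value $g_j$. Choosing $i$ large, we get smooth functions $v_j(t,x,\eps)$, for $|x|\le j$ and $|\eps|\le1$, such that
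$$|v_j|\le C,\qquad|\nabla_{(x,\eps)}v_j|\le C2^{j/2},\qquad|v_j(t,x,0)-u(t,x)|\le C2^{-j\gamma/2}\quad(t\ge0).$$
For each $\eps$ they solve $L^\eps v+\tilde f(v,Vv)=0$, and the same equation with $f$ up to an error $1/j$.

Let $\eps_j=2^{-j}$, and let $X^j$ be the perturbed diffusion with $\eps=\eps_j$. Set
$$\tau^j=\tau_R\wedge\inf\{t:|X^j_t-X_t|\ge2^{-3j/4}\}.$$
Since $\E\sup_t|X^j_t-X_t|^4\le C\eps_j^4$, we have $\P(\tau^j<\tau_R)\le C2^{-j}$. On $[0,\tau^j]$ put $Y^j_t=v_j(t,X^j_t,\eps_j)$ and $Z^j_t=Vv_j(t,X^j_t,\eps_j)$, and put $Z^j=0$ afterwards. For $j$ large, the bounds above and Proposition \ref{Zall} give, on $[0,\tau^j]$,
$$|Y^j-Y|\le C2^{-j\gamma/4},\qquad|Z^j|\le C_\delta2^{j\delta}\quad\text{for all }\delta>0 .$$
The drift of $Y^j$ is thus $O(2^{jq\delta})$. Apply It\^o's formula to $|Y^j-Y^{j+1}|^2$ on $[0,\tau^j\wedge\tau^{j+1}]$, and use the bound on $Z^j$ on the rest of $[0,\tau_R]$. We obtain
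$$\E\int_0^{\tau_R}|Z^j_t-Z^{j+1}_t|^2dt\le C2^{jq\delta-j\gamma/4},\qquad\text{hence}\qquad\E\int_0^{\tau_R}|Z^j_t-Z^{j+1}_t|^pdt\le C2^{j(p+q)\delta-j\gamma/4}$$
for $p\ge2$. As $\delta$ is arbitrary, $Z^j$ converges in every $L^p$ to a process $Z$. In particular the generators converge in $L^1$. The integrand of $dW'$ in $Y^j$ is $\eps_j\nabla_xv_j=O(2^{-j/2})$. So (\ref{loc}) holds. Since $\langle Y,W\rangle=\int Z\,dt$, $Z$ can be taken adapted to the filtration of $W$.

\medskip\noindent\emph{Step 3: the terminal time.}
In both cases the processes $Z$ are consistent as $R$ grows, so (\ref{loc}) holds on $[0,T)$. Let $I_R=\E\int_0^{\tau_R}|Z_t|^2dt$. The lower bound in (B.1)(a) controls $\int f^-$, and then (\ref{loc}) controls $\int f^+$. This gives $\E(\int_0^{\tau_R}|f|dt)^2\le C(1+I_R)$. It\^o's formula for $Y^2$ now yields $I_R\le C(1+I_R)^{1/2}$. Hence $Z\in\mathcal M^2$ and $\int_0^T|f|dt\in L^2$, with bounds that depend on $g$ only through $\bar\omega$. In particular $Y_{T-}$ exists.

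If $g$ is continuous, so is $u$, and $Y_{T-}=g(X_T)$. Otherwise let $g_k\downarrow g$ as in the definition of $u$. From $u\le u_k$ we get $Y_{T-}\le g(X_T)$. The BSDE with terminal value $g_k$, (B.1)(a) and the uniform bound in $\mathcal M^2$ give
$$\E\,u_k(t,X_t)\ge\E\,g(X_T)-C\sqrt{T-t}.$$
Letting $k\to\infty$ and then $t\to T$, we find $\E Y_{T-}\ge\E g(X_T)$. So $Y_{T-}=g(X_T)$, and $(Y,Z)$ solves (\ref{bsde}).

\medskip\noindent\emph{Step 4: minimality.}
Let $g$ be continuous. For the Lipschitz generator $-C_f(h+|y|+|z|)$, the process $Y'$ is a supersolution, and $-\Psi_\delta(t,X_t)$ is a subsolution by (\ref{barrier}). Hence $Y'\ge-\bar\omega(X)$.

Now let $\Psi$ and $R_s$ be associated with $\bar\omega$. Fix $s\in(0,1)$ and $R>\max(R_s,|x_0|)$, and let $v=v_j$ be given by Proposition \ref{visc}, with $j$ large. Let $\tau$ be the minimum of $T$ and the exit time of $X$ from $B_R$. On $[0,\tau]$ set
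$$D=v(t,X)-(1-s)Y'-s\Psi(t,X),\qquad\Delta=Vv-(1-s)Z'-sV\Psi .$$
Then $D_\tau\le0$, and $dD=-\Xi\,dt+\Delta\,dW$ for some process $\Xi$. On $\{D>0\}$ we have $|Y'|\le\Psi$, so (\ref{key}) gives
$$\Xi\le C_fD+f(v,Vv)-f(v,Vv-\Delta)\le C_fD+C|\Delta| .$$
For the last inequality, note that $v$ and $Vv$ are bounded, and use the regularity of $f$ if $|\Delta|\le1$ and (B.1)(a) if $|\Delta|>1$. It\^o's formula for $(D^+)^2$ and Gronwall's lemma give $D\le0$ on $[0,\tau]$. We let $j\to\infty$, then $R\to\infty$, and finally $s\to0$. \cqfd

We turn to the local regularity of arbitrary solutions of (\ref{pde}).

\begin{thm}\label{horm}
Assume (F.1) and (B.1). Let $u$ be a continuous viscosity solution of (\ref{pde}) in an open set $\mathcal O\subset\R^{1+n}$.
\begin{itemize}
\item If (F.2) holds in $\mathcal O$, then $V_Iu\in L^\infty_{loc}(\mathcal O)$ for every $I$, and (\ref{pde}) holds in the sense of distributions.
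\item If H\"ormander's condition holds in $\mathcal O$, then $u$ is locally Lipschitz. If moreover $f$ is smooth, then $u\in C^\infty(\mathcal O)$.
\end{itemize}
\end{thm}

\paragraph*{Proof of Theorem \ref{horm}}
After a translation, consider a cylinder $\mathcal C=[t_1,t_2]\times\bar B_{3r}\subset\mathcal O$. Let $\delta\in(0,1)$, and let $\phi$ be smooth with $|\phi-u|\le\delta$ on $\mathcal C$. Take $\zeta\in C_c^\infty(B_{4r};[0,1])$ equal to $1$ on $\bar B_{3r}$. Take a smooth $\kappa\ge0$ equal to $0$ on $B_r$ and to a constant $\kappa_0$ outside $B_{2r}$. Let $v$ solve (\ref{pen}), with a mollification so fine that $|(\tilde f-f)(v,V_\zeta v)|\le\delta$.

We first show that $v$ is close to $u$ for $\kappa_0$ large. Let $\chi\in C_c^\infty(B_{3r};[0,1])$ be equal to $1$ on $\bar B_{2r}$. The functions
$$\phi\pm\big(\delta+\chi(x)e^{\mu(t_2-t)}\big)$$
are a supersolution and a subsolution of (\ref{pen}), for every mollification. This holds in $\bar B_{2r}$ if $\mu$ is large, whatever $\kappa_0$, and then outside $B_{2r}$ if $\kappa_0$ is large. Consequently $|v-u|\le2\delta$ for $|x|=3r$, and also for $t=t_2$.

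Let $\beta(t)=3\delta e^{(C_f+1)(t_2-t)}$. If $D=v-u-\beta$ were positive somewhere in $\mathcal C$, then $e^{C_ft}D-\eta/(t-t_1)$ would have a positive interior maximum for small $\eta>0$. At that point $v>\phi$, so $Lv+f(v,Vv)\ge-\delta$. The supersolution property of $u$ gives $Lv-\beta'+C_fD+f(u,Vv)\le0$. Subtracting, we get $\beta\le\delta$, which is false. The same argument applies to $u-v$. Hence $|v-u|\le C\delta$ on $\mathcal C$.

Letting $\delta\to0$, we obtain smooth functions $v_j\to u$ which solve (\ref{pde}) in $(t_1,t_2)\times B_r$ for mollifications of $f$. By Proposition \ref{Zfg}, $V_Iv_j$ is locally bounded uniformly in $j$, and so is $Lv_j$. Thus $V_Iu\in L^\infty_{loc}$. For $D=v_j-v_k$, integrate the identity $|VD|^2=L(D^2)-2DLD$ against a test function. This shows that $Vv_j\to Vu$ in $L^2_{loc}$, so (\ref{pde}) holds in the sense of distributions.

Under H\"ormander's condition the $V_I$ span, so $u$ is locally Lipschitz. We then use the subelliptic estimate \cite{Ho67}, \cite[Section 22.2]{Ho85}: near each point there is $\nu>0$ such that, for all $s\ge0$, $u,Vu,Lu\in H^s_{loc}$ implies $u,Vu\in H^{s+\nu}_{loc}$. Composition with a smooth function preserves $H^s_{loc}\cap L^\infty_{loc}$ for $s\ge0$ \cite[Section 2.8]{BCD}. So if $f$ is smooth, $u,Vu\in H^s_{loc}$ implies $Lu=-f(u,Vu)\in H^s_{loc}$. Starting from $s=0$, we find that $u$ is smooth. \cqfd

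\begin{rem}
We require more smoothness of $b$, $\sigma$ and $f$ than \cite{MR} does, and we keep a one-sided structure condition on $f$. Theorem \ref{main} also leaves open the case where (F.2) fails and $g$ is continuous but not H\"older continuous.
\end{rem}

\section{Two counterexamples}

In this section $f(z)=|z|^q/q$, and the state is $(x,\mathsf y)\in\R^d\times\R$, with $dx=dW$ and $d\mathsf y=H(x)dt$. The function $H\ge0$ is smooth, bounded and Lipschitz. For bounded Lipschitz $g=g(\mathsf y)$ we have
\begin{equation}\label{ctrl}
u(T-\rho,x,\mathsf y)=\sup_\alpha\E\Big[g\Big(\mathsf y+\int_0^\rho H(x^\alpha_s)ds\Big)-\frac1{q'}\int_0^\rho|\alpha_s|^{q'}ds\Big],\qquad x^\alpha_s=x+\int_0^s\alpha_rdr+W_s,
\end{equation}
where $\alpha$ ranges over progressive controls of finite cost. Indeed, the value for controls bounded by $R$ solves the Bellman equation in the viscosity sense \cite{FS}, and it is Lipschitz in space uniformly in $R$. So it solves (\ref{pde}) for large $R$, and equals $u$. Unbounded controls are limits of their truncations.

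The first example shows that (F.2) cannot be removed from case (ii) of Theorem \ref{main}. It is a version of the loss of boundary conditions for superquadratic equations \cite{LL,BDL}.

\begin{prop}\label{ex1}
Let $d=1$, $H=0$ on $[0,\infty)$ and $H>0$ on $(-\infty,0)$. Let $g=-B\mathbf 1_{\{\mathsf y>0\}}$ and $X_0=(1,0)$. If $B$ is large, then $t\mapsto u(t,X_t)$ is discontinuous with positive probability.
\end{prop}

\paragraph*{Proof of the proposition}
Use (\ref{ctrl}) with $g_k=-B\min(1,k\mathsf y^+)$. If $\mathsf y>0$, then $u=-B$. If $\mathsf y=0$ and $x\ge0$, the feedback $\alpha=1/x^\alpha$ makes $x^\alpha$ a three-dimensional Bessel process. It stays nonnegative, and its cost is at most $C_T:=C\int_0^Ts^{-q'/2}ds$, which is finite because $q'<2$. So $u(t,x,0)\ge-C_T$. If $B>C_T$, the process $u(t,X_t)$ jumps when $1+W$ first reaches $0$, on the event that this happens before $T$. \cqfd

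The second example shows that the exponent in Proposition \ref{Zfg} cannot be replaced by a universal one. Note that $l^d/(l+1)>1/2$ for all $d\ge1$, and that this number tends to infinity with $d$.

\begin{prop}\label{ex2}
Let $N<l^d/(l+1)$. There is an analytic $H$, for which H\"ormander's condition holds, with the following property. For all small $\rho$, there is a Lipschitz $g$ with $|g|\le d+2$ such that the Lipschitz constant of $u(T-\rho,\cdot,0)$ on the unit ball is at least $\rho^{-N}$.
\end{prop}

\paragraph*{Proof of the proposition}
Choose $\mu\in(1,l)$ with $\mu^d/q>N$, then $\beta\in(\mu/q,1/q')$, and set $\nu=\beta-\mu/q$. For $0\le j\le d$ let $a_j=\rho^{\mu^j/q}$ and $t_j=a_j^q$. Then $t_0=\rho$ and $t_{j-1}^\beta\le a_j\rho^\nu$. All these numbers are fixed powers of $\rho$. So we can choose successively positive even integers $k_d,\dots,k_1$, independent of $\rho\in(0,1)$, such that
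$$\rho^{\nu k_j}\le t_d\prod_{i>j}a_i^{k_i}.$$
Let $H(x)=\prod_{j=1}^d\sin^{k_j}x_j$. It is analytic and nonconstant, so H\"ormander's condition holds. Set $P=t_d\prod_{j=1}^da_j^{k_j}$, $B=d+2$ and $g=-B\min(1,\mathsf y^+/(cP))$, where $c>0$ is fixed below.

First start from $x'=(a_1,\dots,a_d)$. Choose $c_0\in(0,1)$ with $4^{-q'}c_0^{1-q'}\ge q'B$. As $q>2$, the event $\{\sup_{s\le c_0t_d}|W_s|\le a_d/4\}$ has probability tending to $1$ as $\rho\to0$. On this event there are two cases. If $\int_0^{c_0t_d}|\alpha_s|ds\ge a_d/4$, the cost is at least $B$ by H\"older's inequality. Otherwise, the $j$-th coordinate stays in $[a_j/2,3a_j/2]$ up to time $c_0t_d$, for every $j$. Then $\int_0^\rho H\ge cP$ with $c=c_04^{-\sum k_j}$, and $g=-B$. Thus $u(T-\rho,x',0)\le-B+o(1)$.

Next start from $x=(a_1,\dots,a_{d-1},0)$. The Gaussian process $O_s=\int_0^s\exp(-\int_r^s\varsigma^{-2\beta}d\varsigma)dW_r$ solves $dO=-s^{-2\beta}O\,ds+dW$, and its coordinates have variance at most $s^{2\beta}$. Use the control for which
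$$x^{\alpha,j}_s=x_j(1-s/t_j)^++O^j_s,\qquad1\le j\le d .$$
Its deterministic part satisfies $\int|\cdot|^{q'}\le\sum_{j<d}a_j^{q'}t_j^{1-q'}=d-1$. Its random part tends to $0$ in $L^{q'}$, because $\beta q'<1$. So its cost is at most $d$ for small $\rho$.

Given $s\in(0,\rho]$, let $j\le d$ be the largest index with $s\le t_{j-1}$. Then $x^{\alpha,j}_s=O^j_s$ has $L^p$ norms $O(a_j\rho^\nu)$, while $x^{\alpha,i}_s$ has $L^p$ norms $O(a_i)$ for $i<j$. Therefore
$$\E H(x^\alpha_s)\le C\rho^{\nu k_j}\prod_{i=1}^ja_i^{k_i}\le CP ,$$
and $u(T-\rho,x,0)\ge-d-C\rho$. For small $\rho$ the two values differ by at least $1$, whereas $|x-x'|=a_d\le\rho^N$. \cqfd

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{corr}}

We recall the Kusuoka--Stroock bounds \cite{KS}, in the form proved in \cite{Ku}. Let $\tilde V_0,\dots,\tilde V_{d'}$ be vector fields of class $C_b^\infty$ on a Euclidean space, and let $P_t$ be the diffusion semigroup of $\tilde L=\tilde V_0+\frac12\sum_{i\ge1}\tilde V_i^2$. Let $\mathcal I$ be the $C_b^\infty$-module generated by the brackets $\tilde V_I$ with $I\ne(0)$. If $\mathcal I$ is finitely generated (the UFG condition), then for $I\ne(0)$, $t\in(0,1]$ and $\psi\in C_c^\infty$,
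\begin{equation}\label{KS}
\|\tilde V_IP_t\psi\|_\infty+\|P_t\tilde V_I\psi\|_\infty\le C_It^{-\|I\|/2}\|\psi\|_\infty .
\end{equation}
By truncation this extends to $\psi\in C_b^\infty$.

To localize these bounds and to include $V_0$, we add a variable $\vartheta\in\R$. Let $\chi$ be a smooth cutoff equal to $1$ on $\mathcal B$, compactly supported in an open set where (F.2) holds with a single integer. Set $a=2+\sin\vartheta$ and
$$\tilde V_0=a^2\chi V_0,\qquad\tilde V_i=a\chi V_i\quad(1\le i\le d),\qquad\tilde V_{d+1}=\partial_\vartheta .$$
On $\mathcal B\times\R$ we have $\tilde L=a^2L+\frac12\partial_\vartheta^2$. Let $\mathcal N$ be the $C_b^\infty$-module generated by $\partial_\vartheta$ and all the fields $\chi^{|I|}V_I$. It is finitely generated by (F.2). We claim that $\mathcal I=\mathcal N$. The identity
\begin{equation}\label{cut}
[\chi V_j,\chi^kV_I]=\chi^{k+1}V_{(j,I)}+k(V_j\chi)\chi^kV_I-\chi^{k-1}(V_I\chi)\chi V_j,\qquad k=|I|,
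\end{equation}
shows that $\mathcal N$ is stable under brackets with the $\tilde V_j$. So $\mathcal I\subset\mathcal N$.

Conversely, $\mathcal I$ contains $\partial_\vartheta$ and $\chi V_i$ for $i\ge1$. It contains $(2a)^{-1}[\partial_\vartheta,\tilde V_0]=\cos\vartheta\,\chi V_0$. After one more bracket with $\partial_\vartheta$ it contains $\sin\vartheta\,\chi V_0$, and therefore $\chi V_0$. Thus $\mathcal I$ contains all the $\tilde V_j$ and is stable under brackets with them. It is then also stable under brackets with their multiples $\chi V_j$. By (\ref{cut}) and induction on $|I|$, we get $\mathcal N\subset\mathcal I$. This proves the claim, so (\ref{KS}) holds.

Since $a^2\chi^{|I|}V_I\in\mathcal I$, it is a finite sum $\sum_{J\ne(0)}c_J\tilde V_J$ with $c_J\in C_b^\infty$. Hence
$$a^2V_I\psi_I=\sum_J\big(\tilde V_J(c_J\psi_I)-(\tilde V_Jc_J)\psi_I\big),$$
and (\ref{KS}) gives $\|P_\tau(a^2\phi)\|_\infty\le C\tau^{-k}\max_I\|\psi_I\|_\infty$ for some $k\ge1$. The function $\tilde w=\int_0^\tau P_t(a^2\phi)dt$ is smooth and $2\pi$-periodic in $\vartheta$. It satisfies
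$$|\tilde w|\le C\tau\|\phi\|_\infty,\qquad|\tilde V_i\tilde w|\le C\sqrt\tau\|\phi\|_\infty\quad(i\ge1),\qquad\tilde L\tilde w=P_\tau(a^2\phi)-a^2\phi .$$
Finally set $w=c^{-1}\int_0^{2\pi}a^2\tilde w\,d\vartheta$, where $c=\int_0^{2\pi}a^2d\vartheta$. The term $\partial_\vartheta^2\tilde w$ has zero mean. So, on $\mathcal B$,
$$Lw=c^{-1}\int_0^{2\pi}\tilde L\tilde w\,d\vartheta=-\phi+c^{-1}\int_0^{2\pi}P_\tau(a^2\phi)\,d\vartheta ,$$
and the three estimates follow. \cqfd

\end{document}
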